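\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\RB}{\operatorname{Root\ Bases}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{Q^{++}_{\mathbb R}}

\begin{document}
\setcounter{section}{-1}

\title[Root bases without classification]{On the root bases of a Kac-Moody superalgebra: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description of the root bases of a Kac-Moody superalgebra, due to Serganova and to Gorelik and Kerbis. The main step is that two ideals of $\fn^+$ with zero intersection commute. The classification of Kac-Moody superalgebras is not used.
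\end{abstract}

\maketitle

\section{Introduction}

This note is about the root bases of Kac-Moody superalgebras. For an indecomposable Kac-Moody algebra, V.~Kac showed that the Weyl group permutes the root bases transitively up to sign (\cite{Kbook}, Proposition 5.9). For superalgebras the Weyl group has to be replaced by chains of reflexions. The resulting theorem is due to V.~Serganova (\cite{S}, Theorem 8.3) and, in the form stated below, to M.~Gorelik and S.~K.~Kerbis (\cite{GK}, Theorem 0.4.2). We give a new proof, which treats algebras and superalgebras in the same way.

\subsection{Skeleton and types}\label{types}
Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a Kac-Moody superalgebra with root system $\Delta$. Applying reflexions to the original set of simple roots, one gets the sets $\Sigma_u$, indexed by the vertices $u$ of a connected graph $\Sk(v)$, the {\em skeleton}. The {\em totally positive cone} and its dimension are
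$$\QQ:=\bigcap_{u\in\Sk(v)}\RR_{\geq 0}\Sigma_u,\qquad r:=\dim\QQ.$$

An indecomposable $\fg$ has type (Fin) if $\dim\fg<\infty$, type (Aff) if $\dim\fg=\infty$ and the Gelfand-Kirillov dimension of $\fg$ is finite, and type (Ind) otherwise. It is known that
\begin{equation}\label{trich}
\text{(Fin)}\iff r=0,\qquad \text{(Aff)}\iff r=1,\qquad \text{(Ind)}\iff r\geq 2,
\end{equation}
see \cite{GHS}, Section 7 and \cite{GK}, 0.3.

\subsection{Root bases}
A {\em root basis} is a linearly independent set $\Sigma'\subset\Delta$ such that $\Delta\subset\ZZ_{\geq0}\Sigma'\cup\ZZ_{\leq0}\Sigma'$. An element $h\in\fh$ is {\em generic} if $\Ree\langle\gamma,h\rangle$ vanishes for no root $\gamma$. In this case $\Delta_{>0}(h)$ denotes the set of roots with $\Ree\langle\gamma,h\rangle>0$, and $\tilde\Sigma_h$ consists of those elements of $\Delta_{>0}(h)$ which are not sums of two elements of $\Delta_{>0}(h)$.

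\begin{thm}\label{main}
Let $\fg$ be a Kac-Moody superalgebra.
\begin{itemize}
\item[(i)] If $\fg$ is finite-dimensional, then
$$\{\Sigma_u\}_{u\in\Sk(v)}=\RB=\{\tilde\Sigma_h\}_{h\text{ generic}}.$$
\item[(ii)] If $\fg$ is indecomposable of type (Aff), then
$$\{\Sigma_u\}_{u\in\Sk(v)}\sqcup\{-\Sigma_u\}_{u\in\Sk(v)}=\RB=\{\tilde\Sigma_h\}_{h\text{ generic}}.$$
\item[(iii)] If $\fg$ is indecomposable of type (Ind), then
$$\{\Sigma_u\}_{u\in\Sk(v)}\sqcup\{-\Sigma_u\}_{u\in\Sk(v)}=\RB\subsetneq\{\tilde\Sigma_h\}_{h\text{ generic}}.$$
\end{itemize}
\end{thm}

\subsubsection{Earlier proofs}
The hard part is the equality in (iii). The proof in \cite{GK}, which follows \cite{S}, passes to the Kac-Moody algebra attached to the principal roots. It applies the theory of imaginary roots from \cite{Kbook}, Chapter 5, to this algebra, and then argues with limit rays and the dual root system. It depends on C.~Hoyt's classification \cite{H}, and treats the series $Q^{\pm}(m,n,t)$ separately. Part (ii) is deduced there from the list of affine superalgebras (\cite{vdL}, \cite{H}, \cite{S}). For the analogous theorem on Coxeter groups see \cite{D}.

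\subsubsection{The present proof}
Suppose that a root basis splits the positive roots into two infinite sets. After removing finitely many roots, the two sets give two ideals of $\fn^+$ with zero intersection, and these ideals commute. This is impossible: the elements which commute with the far part of one of them form an ideal of $\fg$, and $\fg$ has essentially no ideals. The argument (Lemma~\ref{key} and Proposition~\ref{oneend}) involves no reflexions, Weyl group or imaginary roots. We have not found it in the literature, even for Kac-Moody algebras.

Several other ingredients are not new. Lemma~\ref{descent} is the usual Tits cone argument; compare \cite{Kbook}, 3.12 and 5.8, \cite{GHS2}, and \cite{GK}, Lemma 2.4. The end of the proof of Lemma~\ref{key} is the standard proof of quasisimplicity (\cite{Kbook}, 1.7). Strictness in (iii) is obtained as in \cite{GK}, 4.2. The idea of controlling growth by Kac-Moody subalgebras of $\fg_{\bar0}$, used in Section~\ref{growth}, comes from \cite{HS}.

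\subsection{Content of the paper}
Section~\ref{prelim} recalls the basic properties of reflexions. Section~\ref{bases} contains the whole proof of Theorem~\ref{main}, with the types described by~(\ref{trich}). In \cite{GK} the equivalences~(\ref{trich}) are quoted as known. In Section~\ref{growth} we prove them as well, so that no classification enters through the definition of the types. A reader who accepts~(\ref{trich}) can skip that section. The results of \cite{GK} on the spine and on the set of all imaginary roots are not discussed here.

\section{Preliminaries}\label{prelim}
The ground field is $\mathbb C$.

\subsection{Contragredient superalgebras}
Fix an $n\times n$ matrix $(a_{ij})$ such that $a_{ij}=0$ if and only if $a_{ji}=0$, and a parity for each index. Take linearly independent $h_1,\dots,h_n\in\fh$ and linearly independent $\alpha_1,\dots,\alpha_n\in\fh^*$ with $\langle\alpha_j,h_i\rangle=a_{ij}$. The contragredient superalgebra $\fg$ is generated by $\fh$ and by elements $e_i,f_i$ of weights $\alpha_i,-\alpha_i$ and of the given parity. They satisfy $[e_i,f_j]=\delta_{ij}h_i$, and every non-zero ideal of $\fg$ meets $\fh$ non-trivially. We call $\fg$ {\em indecomposable} if the graph in which $i\neq j$ are joined when $a_{ij}\ne0$ is connected.

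Put $\Sigma=\{\alpha_1,\dots,\alpha_n\}$, $Q=\ZZ\Sigma$, $V=\RR\Sigma$ and $\Delta^+=\Delta\cap\ZZ_{\geq0}\Sigma$. Let $\htt\in V^*$ be equal to $1$ on $\Sigma$. Parity is a homomorphism $Q\to\ZZ_2$, whose kernel we denote by $Q_0$. As in \cite{Kbook}, Chapter 1, one has $\Delta=\Delta^+\sqcup-\Delta^+$ and $\dim\fg_\gamma=\dim\fg_{-\gamma}<\infty$. Moreover,
\begin{gather}
\fg_\gamma=\sum_i[e_i,\fg_{\gamma-\alpha_i}]\quad\text{for }\gamma\in\Delta^+\setminus\Sigma,\label{up}\\
x\in\fn^+,\ \ [f_i,x]=0\text{ for all }i\quad\Longrightarrow\quad x=0.\label{down}
\end{gather}

\subsection{Reflexions}
A {\em Kac-Moody superalgebra} is a contragredient superalgebra attached to an admissible fully reflectable component in the sense of \cite{GHS}. We need only the following basic properties (\cite{GHS}, Sections 2--4; see also \cite{S}). Here $\Sigma_v=\Sigma$ and $\Delta^+_u:=\Delta\cap\ZZ_{\geq0}\Sigma_u$. A root in $\Sigma_u$ is {\em isotropic} if its diagonal entry in the Cartan matrix at $u$ is zero.

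\begin{itemize}
\item[(R1)] For each $u\in\Sk(v)$ the set $\Sigma_u$ is a basis of $Q$, and $\fg$ is a contragredient superalgebra with the simple roots $\Sigma_u$.
\item[(R2)] Let $\alpha\in\Sigma_u$. If $\alpha$ is isotropic, then it is odd. The roots proportional to $\alpha$ are $\pm\alpha$ and, exactly when $\alpha$ is odd and non-isotropic, $\pm2\alpha$. They have multiplicity one.
\item[(R3)] The edges at $u$ are the reflexions $u\to u'$ at the roots $\alpha\in\Sigma_u$. The set $\Delta^+_{u'}$ is obtained from $\Delta^+_u$ by changing the sign of the roots proportional to $\alpha$. If $\alpha$ is isotropic, then $\Sigma_{u'}$ consists of $-\alpha$ and, for each other $\beta\in\Sigma_u$, of one of the roots $\beta$, $\beta+\alpha$.
\item[(R4)] If an even root $\alpha$ is proportional to an element of some $\Sigma_u$, then $\fg_{\pm\alpha}$ generate a copy of $\fsl_2$, with standard basis $e_\alpha,\alpha^\vee,f_\alpha$, which acts locally finitely on $\fg$. In particular, $\langle Q,\alpha^\vee\rangle\subset\ZZ$.
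\end{itemize}
By (R3), the set $\Delta^+\setminus\Delta^+_u$ is finite for every $u$.

\subsection{Imaginary roots}\label{imag}
A root is {\em imaginary} if it is not proportional to an element of any $\Sigma_u$. By (R3), these are the roots whose sign is the same at all vertices. Hence a root lies in $\QQ$ if and only if it is positive and imaginary.

A root lying in $2Q_0$ is imaginary. Indeed, by (R1) and (R2), any other root is either a primitive element of $Q$ or twice an odd element.

\subsection{Generic functionals}\label{generic}
Every $\phi\in V^*$ has the form $\Ree\langle\,\cdot\,,h\rangle$ for some $h\in\fh$, so we work with $\phi$ in place of $h$. The generic functionals are dense in $V^*$, because $\Delta$ is countable. One has $\tilde\Sigma_{-\phi}=-\tilde\Sigma_\phi$.

If $\phi>0$ on $\Sigma_u$, then $\Delta_{>0}(\phi)=\Delta^+_u$, and (\ref{up}) applied at $u$ gives $\tilde\Sigma_\phi=\Sigma_u$. In particular, each of the root bases $\pm\Sigma_u$ has the form $\tilde\Sigma_\phi$.

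\section{Bases of $\Delta$}\label{bases}

\begin{lem}\label{descent}
For a generic $\phi$ the following are equivalent:
\begin{itemize}
\item[(a)] $\phi>0$ on $\Sigma_u$ for some $u\in\Sk(v)$;
\item[(b)] $\phi>0$ on $\QQ\setminus\{0\}$;
\item[(c)] $\phi>0$ on all but finitely many roots in $\Delta^+$.
\end{itemize}
\end{lem}
\begin{proof}
Clearly (a) implies (b).

If (c) fails, compactness gives a sequence of distinct $\gamma_k\in\Delta^+$ with $\phi(\gamma_k)<0$ such that $\gamma_k/\htt\gamma_k$ tends to some $\mu\neq0$. Each closed cone $\RR_{\geq0}\Sigma_u$ contains all but finitely many $\gamma_k$. So $\mu\in\QQ$ and $\phi(\mu)\leq0$, and (b) fails.

Assume (c), and choose $u$ for which the number of $\gamma\in\Delta^+_u$ with $\phi(\gamma)<0$ is minimal. If $\phi(\alpha)<0$ for some $\alpha\in\Sigma_u$, the reflexion at $\alpha$ lowers this number. Hence (a) holds.
\end{proof}

Taking $\phi=-\htt$, we see that $r=0$ if and only if $\Delta$ is finite. This is the first equivalence in~(\ref{trich}).

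\begin{lem}\label{key}
Let $\fg$ be indecomposable and let $\phi\in V^*$ be unbounded above on $\Delta^+$. Then, for every non-zero root vector $x\in\fn^+$, the functional $\phi$ is unbounded above on the set $\{\gamma\in\Delta^+\mid[x,\fg_\gamma]\neq0\}$.
\end{lem}
\begin{proof}
Call a weight vector $y\in\fg$ {\em small} if there is $N$ such that $[y,\fg_\gamma]=0$ for all $\gamma\in\Delta^+$ with $\phi(\gamma)>N$. Let $y$ be small and let $z$ be $e_i$ or $f_i$. One has
$$[[z,y],\fg_\gamma]\subset[z,[y,\fg_\gamma]]+[y,[z,\fg_\gamma]].$$
When $\phi(\gamma)$ is large, $[z,\fg_\gamma]$ is zero or lies in the root space of a positive root $\gamma\pm\alpha_i$, on which $\phi$ is also large. So both terms vanish, and $[z,y]$ is small.

Suppose that $x$ is small. By~(\ref{down}), repeated bracketing with the $f_j$ turns $x$ into a non-zero multiple of some $e_i$. Thus $e_i$ is small, and so is $h_i=[e_i,f_i]$. Bracketing $h_i$ with $e_j$ and $f_j$, we see that these two are small whenever $a_{ij}\neq0$. The graph is connected, and $n\geq2$ since $\Delta$ is infinite. Therefore all $f_j$ are small. Then, for a root $\gamma\in\Delta^+$ with $\phi(\gamma)$ large, $\fg_\gamma$ commutes with all $f_j$. This contradicts~(\ref{down}).
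\end{proof}

\begin{prop}\label{oneend}
Let $\fg$ be indecomposable, let $\Sigma'$ be a root basis, and let $\phi\in V^*$ be equal to $1$ on $\Sigma'$. Then one of the functionals $\pm\phi$ is positive on all but finitely many roots in $\Delta^+$.
\end{prop}
\begin{proof}
Since $\Sigma'$ is a root basis, $\phi$ is generic, and for each $c$ only finitely many roots satisfy $|\phi(\gamma)|\leq c$. Choose $N$ such that
$$|\phi(\gamma)|>\max_i|\phi(\alpha_i)|\quad\text{for all }\gamma\in\Delta^+\text{ with }\htt\gamma\geq N.$$
Let $I_\pm$ be the sum of the spaces $\fg_\gamma$ with $\htt\gamma\geq N$ and $\pm\phi(\gamma)>0$. For such $\gamma$, the numbers $\phi(\gamma)$ and $\phi(\gamma+\alpha_i)$ have the same sign. Hence $[e_i,I_\pm]\subset I_\pm$, so $I_+$ and $I_-$ are ideals of $\fn^+$. It follows that
$$[I_-,I_+]\subset I_-\cap I_+=0.$$

Suppose that $\phi$ takes each sign on infinitely many positive roots. Then $I_-$ contains a non-zero root vector $x$, and $\phi$ is unbounded above on $\Delta^+$. For $\gamma\in\Delta^+$ with $\phi(\gamma)$ large we have $\fg_\gamma\subset I_+$, so $[x,\fg_\gamma]=0$. This contradicts Lemma~\ref{key}.
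\end{proof}

\subsubsection{Remark}
The last two proofs do not use (R1)--(R4). So Proposition~\ref{oneend} holds for every indecomposable contragredient superalgebra whose matrix has a symmetric set of zero entries.

\medskip
The next lemma is needed only for the second equality in Theorem~\ref{main}~(ii).

\begin{lem}\label{exists}
If $\fg$ is indecomposable and $\Delta$ is infinite, then $\Delta$ contains an imaginary root.
\end{lem}
\begin{proof}
There are infinitely many even positive roots. This is clear if all $\alpha_i$ are even. If $\alpha_i$ is odd, Lemma~\ref{key} for $x=e_i$ and $\phi=\htt$ gives infinitely many pairs of positive roots $\gamma,\gamma+\alpha_i$, and each pair contains an even root.

Hence there are distinct even positive roots $\alpha,\beta$ with $\beta-\alpha\in4Q$. We may assume that $\alpha$ is not imaginary. By (R4), $\langle\beta,\alpha^\vee\rangle\equiv2\pmod4$. In particular, $\alpha^\vee$ acts non-trivially on $\fg_\beta$, so one of $\beta\pm\alpha$ is a root. Both lie in $2Q_0$, so this root is imaginary by~\ref{imag}.
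\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\Sigma'$ be a root basis and let $\phi$ be equal to $1$ on $\Sigma'$. If $\Delta$ is finite, $\phi$ satisfies condition (c) of Lemma~\ref{descent}. If $\Delta$ is infinite, Proposition~\ref{oneend} shows that the same is true after replacing $\Sigma'$ by $-\Sigma'$ if necessary. Hence $\Delta_{>0}(\phi)=\Delta^+_u$ for some $u$. The linearly independent sets $\Sigma'$ and $\Sigma_u$ then generate the same monoid, so $\Sigma'=\Sigma_u$.

If $\Sigma_u=-\Sigma_{u'}$, then $\Delta^+$ is the union of the finite sets $\Delta^+\setminus\Delta^+_u$ and $\Delta^+\setminus\Delta^+_{u'}$. So the unions in (ii) and (iii) are disjoint. This proves the first equality in all three parts. By~\ref{generic}, every root basis has the form $\tilde\Sigma_\phi$. It remains to decide whether every $\tilde\Sigma_\phi$ is a root basis.

\subsubsection{The case $r=0$}
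Here $\Delta$ is finite, so every generic $\phi$ satisfies (c). Hence $\tilde\Sigma_\phi=\Sigma_u$ for some $u$.

\subsubsection{The case $r=1$}
The cone $\QQ\subset\RR_{\geq0}\Sigma$ is a ray. By Lemma~\ref{exists} and~\ref{imag}, it is spanned by a root $\delta$. A generic $\phi$ does not vanish on $\delta$, so one of $\pm\phi$ satisfies (b). Hence $\tilde\Sigma_\phi=\pm\Sigma_u$ for some $u$.

\subsubsection{The case $r\geq2$}\label{separate}
Take linearly independent $\nu_1,\nu_2\in\QQ$. By density, there is a generic $\phi$ with $\phi(\nu_1)>0>\phi(\nu_2)$. Neither of $\pm\phi$ satisfies (b), so neither is positive on any $\Sigma_u$. Therefore $\tilde\Sigma_\phi$ differs from all $\pm\Sigma_u$ and is not a root basis. \qed

\section{Growth and the totally positive cone}\label{growth}
In this section $\fg$ is indecomposable and $\Delta$ is infinite, so $r\geq1$ and $n\geq 2$. We prove the remaining part of~(\ref{trich}).

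Let $\fg_{\leq N}$ be the sum of $\fh$ and of all $\fg_\gamma$ with $|\htt\gamma|\leq N$. By~(\ref{up}), finiteness of the Gelfand-Kirillov dimension means that $\dim\fg_{\leq N}$ is bounded by a polynomial in $N$.

\begin{prop}\label{gk}
The Gelfand-Kirillov dimension of $\fg$ is finite if and only if $r=1$.
\end{prop}

\subsection{Proof of sufficiency}
Let $r=1$. By~\ref{imag}, the line spanned by $\QQ$ contains all imaginary roots and no $\alpha_i$. The roots off this line have multiplicity one by (R2). If $\gamma$ is a positive imaginary root, all $\gamma-\alpha_i$ are off the line, so $\dim\fg_\gamma\leq n$ by~(\ref{up}). Hence $\dim\fg_{\leq N}=O(N^n)$. \qed

\medskip
For the converse, let $R$ be the set of even roots which are not imaginary.

\begin{lem}\label{Rinf}
The set $R$ is infinite.
\end{lem}
\begin{proof}
Suppose that $R$ is finite, and put
$$k(u):=|R\cap\Delta^+\cap\Delta^+_u|,\qquad s(u):=\sum_{\beta\in\Sigma_u\cap\Delta^+}n^{\htt\beta}.$$
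At any vertex $u$ where $k$ is minimal, all roots in $\Sigma_u\cap\Delta^+$ are isotropic, since the reflexion at a non-isotropic one would lower $k$. Among such vertices choose $u$ with minimal $s(u)$.

As $\Delta^+\setminus\Delta^+_u$ is finite and $\Delta^+$ is not, there is a root $\alpha\in\Sigma_u\cap\Delta^+$. It is isotropic, so the reflexion $u\to u'$ at $\alpha$ gives $k(u')=k(u)$. Suppose that $\beta\in\Sigma_u$ is replaced in $\Sigma_{u'}$ by a root $\beta+\alpha\in\Delta^+$. Then $\beta+\alpha$ is isotropic, hence odd. So $\beta$ is even, hence non-isotropic, and therefore $\beta\notin\Delta^+$. Thus $\htt(\beta+\alpha)<\htt\alpha$. This gives
$$s(u')\leq s(u)-n^{\htt\alpha}+(n-1)n^{\htt\alpha-1}<s(u),$$
a contradiction.
\end{proof}

\subsection{Two classical facts}\label{facts}
For integers $a,b\geq2$, let $\mathfrak k(a,b)$ be the derived Kac-Moody algebra of the matrix $\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$.
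\begin{itemize}
\item[(F1)] The algebra $\mathfrak k(a,b)$ is defined by the Chevalley and Serre relations (\cite{Kbook}, Theorem 9.11). If $ab>4$, it is simple of infinite Gelfand-Kirillov dimension (\cite{K68}; see also \cite{Kbook}, Corollary 11.12). One has $\mathfrak k(2,2)=\fsl_2[t,t^{-1}]\oplus\mathbb CK$, and its real root vectors act locally nilpotently on every integrable module (\cite{Kbook}, Chapters 3 and 7).
\item[(F2)] A non-zero module over the $M$-th Weyl algebra has Gelfand-Kirillov dimension at least $M$ (Bernstein's inequality, \cite{B}).
\end{itemize}

\subsection{Proof of necessity}
Assume that the Gelfand-Kirillov dimension of $\fg$ is finite.

\subsubsection{A loop subalgebra}
By Lemma~\ref{Rinf}, there are distinct $\alpha,\beta\in R\cap\Delta^+$ with $\beta-\alpha\in4Q$. The elements $\alpha\pm\beta$ of $2Q_0$ are not both roots. Otherwise, by~\ref{imag}, the cone $\QQ$ would contain $\alpha+\beta$ and one of $\pm(\alpha-\beta)$, and hence $\alpha$ or $\beta$.

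Replacing $\beta$ by $-\beta$ if necessary, we may assume that $\alpha-\beta\notin\Delta\cup\{0\}$. Then $[e_\alpha,f_\beta]=[e_\beta,f_\alpha]=0$. By (R4), the integers $a:=-\langle\beta,\alpha^\vee\rangle$ and $b:=-\langle\alpha,\beta^\vee\rangle$ are non-negative and the Serre relations hold. Both integers are congruent to $2$ modulo $4$, so $a,b\geq2$.

We obtain a non-zero homomorphism $\mathfrak k(a,b)\to\fg$, which makes $\fg$ an integrable $\mathfrak k(a,b)$-module. By (F1), $a=b=2$. Put $\delta:=\alpha+\beta$; it is a root because $a>0$. Denote by $E_j,H_j,F_j$ the images of the standard basis of $\fsl_2$ multiplied by $t^j$, and by $c$ the image of $K$. Then $E_0=e_\alpha$, the weights of $E_j,H_j,F_j$ are $\alpha+j\delta$, $j\delta$, $-\alpha+j\delta$, and
$$[H_i,H_j]=2i\,\delta_{i,-j}\,c,\qquad[E_j,F_{-j}]=\alpha^\vee+jc.$$

\subsubsection{The level is zero}
Suppose that $\ad c$ has a non-zero eigenvalue. For each $M$, the elements $H_{\pm1},\dots,H_{\pm M}$ give an action of the $M$-th Weyl algebra on the corresponding eigenspace. A word of length at most $N$ in these elements changes the height by at most $NM|\htt\delta|$. By (F2), the Gelfand-Kirillov dimension of $\fg$ is at least $M$ for all $M$, a contradiction. Since $c\in\fh$, it follows that $\ad c=0$.

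\subsubsection{Conclusion}
For each $j$, the operators $\ad E_j$, $\ad\alpha^\vee$, $\ad F_{-j}$ now define a locally finite action of $\fsl_2$ on $\fg$. Hence, if $\lambda\in\Delta$ and $\langle\lambda,\alpha^\vee\rangle>0$, then $\lambda-\alpha-j\delta\in\Delta\cup\{0\}$ for all $j\in\ZZ$. For a suitable $j$ this weight has height between $0$ and $|\htt\delta|$, and there are finitely many such weights. Since $\Delta=-\Delta$, the roots $\lambda$ with $\langle\lambda,\alpha^\vee\rangle\neq0$ lie in finitely many classes modulo $\ZZ\delta$.

Let $\psi\in V^*$ vanish on $\delta$. If $\gamma\in\Delta^+$ and $[e_\alpha,\fg_\gamma]\neq0$, then $\gamma$ and $\gamma+\alpha$ are roots, and one of them is non-zero on $\alpha^\vee$. So $\psi$ is bounded on the set of such $\gamma$. Lemma~\ref{key}, applied to $\pm\psi$ and $x=e_\alpha$, shows that $\psi$ is bounded on $\Delta^+$.

A generic $\phi$ can be written as $\kappa\htt+\psi$ with $\psi(\delta)=0$ and $\kappa=\phi(\delta)/\htt\delta\neq0$. Thus one of $\pm\phi$ satisfies condition (c) of Lemma~\ref{descent}, and hence condition (b). For $r\geq2$ we found in~\ref{separate} a generic $\phi$ for which this fails. Therefore $r=1$, which completes the proof of Proposition~\ref{gk} and of~(\ref{trich}). \qed

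\end{document}
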